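\documentclass{article}

\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}

\def\C{\mathbb C}
\def\D{\mathscr D}
\def\G{\mathcal G}
\def\H{\mathcal H}
\def\R{\mathbb R}
\def\T{\mathcal T}
\def\W{\mathcal W}
\def\Z{\mathbb Z}
\def\v{\varphi}
\def\eps{\varepsilon}
\def\one{\mathbf 1}
\def\lone{\mathsf L^1}
\def\ltwo{\mathsf L^2}
\def\Cc{C^\infty_{\rm c}}
\def\e{\mathrm e}
\def\d{\mathrm d}
\def\tH{\widetilde H}
\def\tV{\widetilde V}
\def\tN{\widetilde N}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
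\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Time delay for ballistic quantum systems\\ and sharp sojourn times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that time delay exists and equals Eisenbud-Wigner time delay in two Hilbert
space scattering theory when the free position is linear in time up to a bounded error
having a mean. The states need only lie in the domain of the square root of the
position, and this exponent is optimal. For sharp sojourn times, we show under a
slightly stronger assumption that time delay is bounded and converges in the mean. It
converges in the ordinary sense under a non-resonance condition, which holds for all
proper real-analytic symbols, and it can oscillate otherwise.
\end{abstract}

\section{Introduction}\label{Intro}

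The delay caused by a scattering process can be measured in two ways. One can compare
the times spent in a large region by the interacting and by the free state, or one can
differentiate the scattering matrix with respect to the energy, as Eisenbud and Wigner
did \cite{Wig55}. For a long time the agreement of the two answers was checked model by
model (see \cite{AC87,ACS87,GT07,Jen81,Mar81,Tie09} and references therein). Richard
and Tiedra de Aldecoa \cite[Thm.~4.3]{RT12} turned it into an abstract theorem. Given a
free Hamiltonian $H_0$, position operators $\Phi=(\Phi_1,\dots,\Phi_d)$ and a
scattering operator $S$, they prove that the symmetrized time delay $\tau_r(\v)$
associated with the localisation operator $f(\Phi/r)$ satisfies
\begin{equation}\label{EW}
\lim_{r\to\infty}\tau_r(\v)=-\big\langle\v,S^*[T_f,S]\v\big\rangle,
\end{equation}
where $T_f$ is the time operator of \cite{RT10}.

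That theorem is subject to four restrictions. The operators
$\e^{-ix\cdot\Phi}H_0\e^{ix\cdot\Phi}$ must commute with each other, which excludes the
Dirac operator and periodic Schr\"odinger operators with their usual position
operators. The vectors $\v$ and $S\v$ must be in the domain of $\Phi^2$. The wave
operators must be approached at an integrable rate. Finally, $f$ must be a Schwartz
function, so that the actual time spent in a region is not covered. The first and last
restrictions remain in the version for unitary operators \cite{ST18}. Characteristic
functions have been treated for particular free Hamiltonians, notably the Laplacian
\cite{AC87,GT07}, cylindrical ends \cite{RT13} and the Dirac operator \cite{NW16}.
Tiedra de Aldecoa conjectured that they are admissible for dispersive operators
$H_0=h(P)$ (see the remark following \cite[Thm.~3.3]{Tie09}).

Our purpose is to relax the four restrictions and to determine how far this can be done.
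The main result is Theorem \ref{main}. Its first part gives \eqref{EW} for smooth $f$
with no commutation assumption on the conjugates of $H_0$. Instead, we ask that
$\e^{itH_0}\Phi\e^{-itH_0}-tV$ be bounded and have a time average, for some conserved
velocity $V$. The vectors $\v$ and $S\v$ need only belong to the domain of
$|\Phi|^{1/2}$, and only the outgoing part of the error in the wave operators has to be
integrable.

The other two parts deal with characteristic functions of smooth symmetric star-shaped
regions, in a setting which still contains that of \cite{RT12}. There $\tau_r(\v)$ is
bounded in $r$, and its averages over long intervals tend to the r.h.s. of \eqref{EW}.
For fibred Hamiltonians the ordinary limit exists as soon as a certain resonant set has
measure zero. As a consequence, the conjecture of \cite{Tie09} is true for every
real-analytic $h$ with $|h|\to\infty$ and every such region with analytic boundary. We
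also show that it is false for some $h$ of class $C^\infty$.

Everything is deduced from a two-term expansion of the free sojourn times in the future
and in the past separately. For smooth $f$ it follows from Duhamel's formula and
interpolation (Section \ref{SecIntegral}). For sharp regions we add a flux estimate in a
thin shell (Sections \ref{SecSharp} and \ref{SecRes}). The definitions of the sojourn
times and of the functions $R_f$ and $F_f$ are those of \cite{RT12}, and the
symmetrization goes back to \cite{Mar81,Smi60}. The propagation observables are in the
tradition of \cite{DG97}. The passage from a bounded to a vanishing remainder is modelled
on the renewal theorem \cite{Bla48} and on the two-term Weyl law \cite{DuG75}.

Section \ref{SecUsual} gives a necessary and sufficient condition for the existence of
the unsymmetrized time delay. Section \ref{SecCounter} shows that the exponent $1/2$
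cannot be lowered, and that neither the assumption on the free motion nor the
non-resonance condition can be dropped. We do not claim that these two conditions are
necessary for each individual system. Also, as in \cite{RT12}, the hypotheses on the wave
operators and on $S\v$ have to be checked in each model.

\section{Operators $\boldsymbol{H_0}$ and $\boldsymbol\Phi$}\label{SecH0}

Let $H_0$ be a self-adjoint operator in a Hilbert space $\H_0$, with spectral measure
$E^{H_0}$, and let $\Phi=(\Phi_1,\dots,\Phi_d)$ be mutually commuting self-adjoint
operators. We set $\langle x\rangle:=(1+x^2)^{1/2}$ and denote by $\G^s$ the scale of
spaces with norms $\|\psi\|_s:=\|\langle\Phi\rangle^s\psi\|$. A bounded operator is of
class $C^k(\Phi)$ if its commutators with the $\Phi_j$ up to order $k$ are bounded
\cite[Chap.~5]{ABG}. For $k\ge1$ it is then bounded in $\G^s$, $|s|\le1$. We write
$$
\v_t:=\e^{-itH_0}\v,\qquad\Phi(t):=\e^{itH_0}\Phi\e^{-itH_0},\qquad
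A\circ B:=\tfrac12(AB+BA),
$$
as well as $g':=\nabla g$ and $g(x)=\int\d\xi\,\widehat g(\xi)\e^{i\xi\cdot x}$.

We fix an open set $I\subset\R$ and self-adjoint operators $V=(V_1,\dots,V_d)$ which
commute with each other and with $H_0$. For $s\ge0$ we set
$$
\D_s:=\big\{\v\in\G^s\mid\v=\eta(H_0)\v\text{ for some real }\eta\in\Cc(I)\big\}.
$$

\begin{Assumption}\label{ballistic}
(a) For each $\eta\in\Cc(I)$, the operators $\eta(H_0)$ and $V_j\eta(H_0)$ are bounded
and of class $C^1(\Phi)$, and the joint spectrum of $V$ in $E^{H_0}(\supp\eta)\H_0$ does
not contain $0$.

(b) For $\v,\chi\in\D_1$, the vector $Y_j(t)\v:=\big(\Phi_j(t)-tV_j\big)\v$ is bounded in
$t\in\R$, and $t^{-1}\int_0^t\d s\,\langle\chi,Y_j(s)\v\rangle$ has limits as
$t\to+\infty$ and as $t\to-\infty$.
\end{Assumption}

This suffices for smooth localisation functions. For sharp ones we need more precise
information on the oscillating part of the position.

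\begin{Assumption}\label{strong}
Assumption \ref{ballistic}.(a) holds. For each real $\eta\in\Cc(I)$ there exist a real
$\theta\in\Cc(I)$ with $\theta(\lambda)=\lambda$ near $\supp\eta$, bounded self-adjoint
operators $B_j\in C^2(\Phi)$ and bounded operators $C_j\in C^1(\Phi)$ such that
$\tH:=\theta(H_0)$ is of class $C^3(\Phi)$ and, with $\tV_j:=\theta'(H_0)V_j$,
\begin{gather*}
i\big[\tH,\Phi_j-B_j\big]=\tV_j,\qquad\big[\tV_j,[\tV_k,\Phi_l-B_l]\big]=0,\\
\eta(H_0)B_j\eta(H_0)=i\big[\tH,C_j\big].
\end{gather*}
\end{Assumption}

The first identity implies that $\tV_j\in C^2(\Phi)$.

\begin{Lemma}\label{compare}
(a) Assumption \ref{strong} implies Assumption \ref{ballistic}. If $\eta(H_0)$ fixes $\v$
and $\chi$, both limits are equal to $\langle\chi,(\Phi_j-B_j)\v\rangle$.

(b) Assumptions 2.1 and 2.2 of \cite{RT12} imply Assumption \ref{strong}, with
$V_j=i[H_0,\Phi_j]$, $B_j=C_j=0$, and $I$ the complement of the set of critical values
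of $H_0$.
\end{Lemma}

\begin{proof}
(a) The first identity gives $(\Phi_j-tV_j)\v_t=\e^{-it\tH}(\Phi_j-B_j)\v+B_j\v_t$. So
$Y_j(t)\v$ is bounded, and
$\langle\chi,Y_j(t)\v\rangle=\langle\chi,(\Phi_j-B_j)\v\rangle
+\frac\d{\d t}\langle\chi_t,C_j\v_t\rangle$.

(b) By \cite[Lemmas 2.4 and 2.6]{RT10}, all the conjugates of $H_0$ and $V_j$ by the group
$\e^{ix\cdot\Phi}$ commute, and $|V|$ is bounded above and away from $0$ on compact
energy intervals in $I$. By \cite[Prop.~5.1]{RT10}, Schwartz functions of $(H_0,V)$ are
of class $C^2(\Phi)$. This gives Assumption \ref{ballistic}.(a) and $\tV_j\in C^2(\Phi)$.
From $i[(H_0-z)^{-1},\Phi_j]=-V_j(H_0-z)^{-2}$ and the functional calculus one gets
$i[\tH,\Phi_j]=\tV_j$, so $\tH\in C^3(\Phi)$. The second identity follows by
differentiating $[\tV_j,\e^{-ix\cdot\Phi}\tV_k\e^{ix\cdot\Phi}]=0$.
\end{proof}

\begin{Example}[Fibred operators]\label{fibred}
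Let $H_0=\int^\oplus\d k\,H(k)$ and $\Phi=i\nabla_k$, where $k$ runs over $\R^d$ or over a
$d$-dimensional torus (with the usual equivariance conditions in the Bloch-Floquet
case). Suppose the following for each compact set $K\subset I$. The set of $k$ with
$\sigma(H(k))\cap K\ne\varnothing$ is compact. Locally in $k$, the set
$\sigma(H(k))\cap K$ is contained in a finite family of distinct smooth eigenvalues
$E_n(k)\in I$, with smooth eigenprojections $\pi_n(k)$ and with $E_n'(k)\ne0$.

Then Assumption \ref{strong} holds with $V:=\sum_nE_n'\pi_n$. To see it, take
$\zeta\in\Cc(I)$ real and equal to $1$ near $\supp\theta$ and set, following Kato's
parallel transport \cite{Kat50},
$$
O_j:=i\sum_n\zeta(E_n)(\partial_j\pi_n)\pi_n,\qquad B_j:=O_j+O_j^*-\zeta(H_0)O_j .
$$
Using $\pi_n\partial_j\pi_m=-(\partial_j\pi_n)\pi_m$ for $n\ne m$ and
$\pi_n(\partial_j\pi_n)\pi_n=0$, one finds that $B_j$ is self-adjoint and that
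$B_j\pi_n=i(\partial_j\pi_n)\pi_n$ where $\zeta(E_n)=1$. There,
$i[\pi_n,B_j]=\partial_j\pi_n=i[\pi_n,\Phi_j]$. Thus
$i[\sum_nc_n\pi_n,\Phi_j-B_j]=\sum_n(\partial_jc_n)\pi_n$ for smooth scalar functions
$c_n$ supported where $E_n\in\supp\theta$. This gives the first two identities. The third
holds with $C_j:=-i\sum_{n\ne m}\eta(E_n)\eta(E_m)(E_n-E_m)^{-1}\pi_nB_j\pi_m$.

This class contains $h(P)$ for smooth $h$ with $|h|\to\infty$, the Dirac operator, and
periodic operators at energies free of band crossings and critical values.
\end{Example}

\section{Integral formula for $\boldsymbol{H_0}$}\label{SecIntegral}

In this section we expand the one-sided sojourn times
$$
T_r^\pm(\v):=\int_{\R_\pm}\d t\,\big\langle\v_t,f(\Phi/r)\v_t\big\rangle
$$
for the following localisation functions.

\begin{Assumption}\label{smooth}
The function $f\in C^\infty(\R^d)$ is real, even and equal to $1$ near $0$. There is
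$\gamma>1$ such that $|\partial^\alpha f(x)|\lesssim\langle x\rangle^{-\gamma-|\alpha|}$
for each $\alpha$.
\end{Assumption}

For $x\ne0$ we set
$$
F_f(x):=\int_\R\d\mu\,f(\mu x),\qquad
R_f(x):=\int_0^\infty\frac{\d\mu}\mu\big(f(\mu x)-\one_{\mu\le1}\big).
$$
The localisation of a vector is measured by
$\eps_r(\psi):=\|\min(1,\langle\Phi\rangle/|r|)\psi\|$, $r\ne0$. This quantity decreases
with $|r|$, and for $\psi\in\G^{1/2}$
\begin{equation}\label{tail}
\int_0^\infty\d r\,\eps_r(\psi)^2=2\|\psi\|_{1/2}^2,\qquad\text{so that}\qquad
\lim_{r\to\infty}r\;\!\eps_r(\psi)^2=0 .
\end{equation}
Splitting $\psi$ at $\langle\Phi\rangle=|r|$ shows that
$\eps_r(A\psi)\lesssim\eps_r(\psi)$ for $A\in C^1(\Phi)$. Let $\W$ be the Banach space of
functions $g$ such that $\widehat g$ is a measure with
$\|g\|_\W:=\int\langle\xi\rangle^2|\widehat g|<\infty$.

\begin{Lemma}\label{basic}
Let Assumption \ref{ballistic} hold, let $\v=\eta(H_0)\v\in\D_{1/2}$, and let $g\in\W$.
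The constants below are independent of $\v$ and $g$ for fixed $\eta$.
\begin{enumerate}
\item[(a)] If $|t/r|$ stays bounded, then
$\big\|\big(g(\Phi/r)-g(tV/r)\big)\v_t\big\|\lesssim\|g\|_\W\,\eps_r(\v)$.
\item[(b)] The numbers
$\Delta_t(g):=t\big\langle\v,\big(g(\Phi(t)/t)-g(V)\big)\v\big\rangle$ satisfy
$|\Delta_t(g)|\lesssim\|g\|_\W\|\v\|_{1/2}^2$, and the limits
$\Delta_\pm(g):=\lim_{t\to\pm\infty}t^{-1}\int_0^t\d s\,\Delta_s(g)$ exist.
\item[(c)] $\Delta_\pm(g)=0$ if $g$ vanishes near the spectral support $K_\v$ of $\v$ with
respect to $V$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Set $A_{t,r}(\xi):=\big(\e^{i\xi\cdot\Phi(t)/r}-\e^{it\xi\cdot V/r}\big)\eta(H_0)$. For
$\psi\in\G^1$, Duhamel's formula reads
\begin{equation}\label{duhamel}
A_{t,r}(\xi)\psi=\frac ir\int_0^1\d s\,\e^{is\xi\cdot\Phi(t)/r}\,\xi\cdot Y(t)\,
\e^{i(1-s)t\xi\cdot V/r}\eta(H_0)\psi .
\end{equation}
By Assumption \ref{ballistic}.(a), the norm of $\e^{iy\cdot V}\eta(H_0)$ in $\G^1$ is
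$O(\langle y\rangle)$. By the uniform boundedness principle, $Y_j(t)\widetilde\eta(H_0)$
is bounded from $\G^1$ to $\H_0$ uniformly in $t$, for each $\widetilde\eta\in\Cc(I)$.
Hence $\|A_{t,r}(\xi)\psi\|\lesssim\langle\xi\rangle^2\|\psi\|_1/|r|$ for bounded $t/r$.
Since also $\|A_{t,r}(\xi)\|\lesssim1$, we obtain (a) by splitting $\v$ at
$\langle\Phi\rangle=|r|$ and integrating against $\widehat g$.

The operator $t\eta(H_0)A_{t,t}(\xi)$ has norm $O(\langle\xi\rangle^2)$ from $\G^1$ to
$\H_0$. Its adjoint is obtained by changing $\xi$ into $-\xi$, so the same is true from
$\H_0$ to $\G^{-1}$, and by interpolation from $\G^{1/2}$ to $\G^{-1/2}$. This is the
bound in (b). For $\v\in\D_1$, Equation \eqref{duhamel} and the estimate on $A_{t,t}$
give
\begin{equation}\label{first}
\Delta_t(\e^{i\xi\cdot x})=i\int_0^1\d s\,\big\langle\e^{-is\xi\cdot V}\v,
\xi\cdot Y(t)\e^{i(1-s)\xi\cdot V}\v\big\rangle+O(1/|t|).
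\end{equation}
The means of this expression converge by Assumption \ref{ballistic}.(b). The uniform
bound extends the convergence to all $g\in\W$, and by density to $\v\in\D_{1/2}$.

For (c), write $g=g\rho^2$ with $\rho\in1+\Cc(\R^d)$ real and vanishing on $K_\v$. Then
$|\Delta_t(g)|\lesssim|t|\,\|\rho(\Phi/t)\v_t\|^2\lesssim|t|\eps_t(\v)^2\to0$.
\end{proof}

By (c), $\Delta_\pm(g)$ makes sense for any $g$ which is smooth near $K_\v$. We can thus
define on $\D_{1/2}$ the quadratic forms
\begin{equation}\label{tf}
t_f^\pm(\v):=-\Delta_\pm(R_f),\qquad t_f:=\tfrac12\big(t_f^++t_f^-\big).
\end{equation}

\begin{Remark}\label{formula}
Let Assumption \ref{strong} hold. In the limit, $Y(t)$ is replaced by $\Phi-B$ in
\eqref{first}. The vanishing of the double commutator makes the integrand affine in $s$,
so the integral is the mean of the values at $s=0$ and $s=1$. For $\v\in\D_1$ this gives
$$
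t_f^\pm(\v)=-\re\sum_j\big\langle(\partial_jR_f)(V)\v,(\Phi_j-B_j)\v\big\rangle .
$$
When $B=0$, this is the form $\langle\v,T_f\v\rangle$ of \cite[Prop.~3.2]{RT12}.
\end{Remark}

\begin{Theorem}\label{expansion}
Let Assumptions \ref{ballistic} and \ref{smooth} hold. Then for each $\v\in\D_{1/2}$
\begin{equation}\label{twoterm}
T_r^\pm(\v)=\tfrac r2\big\langle\v,F_f(V)\v\big\rangle\mp t_f^\pm(\v)+o(1),
\qquad r\to\infty .
\end{equation}
\end{Theorem}

\begin{proof}
Choose a real $\rho$ vanishing near $K_\v$, with $\rho-1\in\Cc(\R^d\setminus\{0\})$. Set
$\zeta:=1-\rho^2$ and $g_\mu(x):=f(\mu x)-\one_{\mu\le1}$. Since $f$ is even,
\begin{align*}
T_r^\pm(\v)-\tfrac r2\big\langle\v,F_f(V)\v\big\rangle
&=\pm\int_0^\infty\frac{\d\mu}\mu\,\Delta_{\pm\mu r}(\zeta g_\mu)\\
&\quad+\int_{\R_\pm}\d t\,\big\langle\v_t,(\rho^2g_{|t|/r})(\Phi/t)\v_t\big\rangle .
\end{align*}
The last integrand is $O(\eps_t(\v)^2)$ by Lemma \ref{basic}.(a), and it tends to $0$ for
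fixed $t$ because $f(\Phi/r)\to1$ strongly. So the last integral tends to $0$.

The function $\mu\mapsto\mu^{-1}\zeta g_\mu$ vanishes near $0$ and belongs to
$\lone(\R_+;\W)$, and its integral is $\zeta R_f$. For any $\Gamma\in\lone(\R_+;\W)$ one
has $\int\d\mu\,\Delta_{\pm\mu r}(\Gamma(\mu))\to\Delta_\pm(\int\Gamma)$. Indeed, this is
Lemma \ref{basic}.(b) for step functions, and these are dense.
\end{proof}

Applying \eqref{twoterm} to $\v_s$ gives $t_f^\pm(\v_s)=t_f^\pm(\v)+s\|\v\|^2$. So
$t_f^\pm$ and $t_f$ are time operators in the form sense.

\section{Sharp sojourn times}\label{SecSharp}

We now consider characteristic functions and their superpositions.

\begin{Assumption}\label{rough}
The function $N:\R^d\to[0,\infty)$ is even, positively homogeneous of degree $1$, and
smooth and positive outside $0$. One has $f=\int\nu(\d\sigma)\one_{N\le\sigma}$, where
$\nu$ is a finite real measure on $(0,\infty)$ with total mass $1$ and
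$\int\sigma|\nu|(\d\sigma)<\infty$.
\end{Assumption}

The main case is $f=\one_{N\le1}$. For all these $f$ we define $t_f^\pm=t_f$ by
\eqref{tf}, with $R_f$ replaced by $-\ln N$. We set
\begin{align*}
M^\pm(r)&:=\int_{\R_\pm}\d t\,\big\|\one_{N(\Phi)\le r}\v_t\big\|^2,\\
D^\pm(r)&:=M^\pm(r)-r\big\langle\v,N(V)^{-1}\v\big\rangle\pm t_f(\v).
\end{align*}

\begin{Theorem}\label{sharp}
Let Assumptions \ref{strong} and \ref{rough} hold, and let $\v\in\D_{1/2}$. Then the
functions $D^\pm$ are bounded, and
$$
\lim_{\ell\to\infty}\,\sup_{r\ge0}\Big|\frac1\ell\int_r^{r+\ell}\d s\,D^\pm(s)\Big|=0 .
$$
\end{Theorem}

We need two lemmas. In the first one, $Z$ and $b$ are bounded self-adjoint operators,
$\lambda\ge1$ and $m_\lambda:=\langle Z/\lambda\rangle^{-3/4}$. We write
$A=O_\lambda(c)$ if $\|m_\lambda^{-1}Am_\lambda^{-1}\|\lesssim c$. A function
$g\in C^\infty(\R)$ has order $p$ if $|g^{(k)}(x)|\lesssim\langle x\rangle^{p-k}$ for
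all $k$.

\begin{Lemma}\label{calculus}
Let $g$ have order $p$. The following estimates hold with constants depending only on
$g$, on the norm of $A$ in the indicated class, and on $\|b\|+\|[b,Z]\|$.
\begin{enumerate}
\item[(a)] If $A\in C^1(Z)$, then $\|m_\lambda^{\pm1}Am_\lambda^{\mp1}\|\lesssim1$.
Moreover, $\|[A,g(Z/\lambda)]m_\lambda^{-1}\|\lesssim\lambda^{-1}$ if $p=0$, and
$[A,g(Z/\lambda)]=O_\lambda(\lambda^{-1})$ if $p=-1$.
\item[(b)] If $A\in C^2(Z)$ and $p=0$, then
$[A,g(Z/\lambda)]=\lambda^{-1}g'(Z/\lambda)[A,Z]+O_\lambda(\lambda^{-2})$.
\item[(c)] If $A\in C^3(Z)$ and $p=1$, then
$[A,g(Z/\lambda)]=\lambda^{-1}g'(Z/\lambda)\circ[A,Z]+O_\lambda(\lambda^{-3})$.
\item[(d)] If $p=0$, then
$g((Z+b)/\lambda)-g(Z/\lambda)=\lambda^{-1}g'(Z/\lambda)b+O_\lambda(\lambda^{-2})$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first claim follows by interpolation from the boundedness of
$(Z/\lambda+i)A(Z/\lambda+i)^{-1}$. For the others, we cut $g$ off far from the spectra
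and use the Helffer-Sj\"ostrand formula \cite[App.~C.2]{DG97}:
$$
g(x)=\int_\C\d^2z\,\omega(z)(x-z)^{-1},\qquad
|\omega(z)|\lesssim\langle z\rangle^{p-1-n}|\im z|^n\quad\text{for each }n.
$$
With $R:=(Z-z)^{-1}$, $R_b:=(Z+b-z)^{-1}$ and $A_1:=[A,Z]$, one has
\begin{align*}
[A,R]&=-RA_1R,& [A,R]+R^2A_1&=R^2[A_1,Z]R,\\
[A,R]+R^2\circ A_1&=\tfrac12R^2[[A_1,Z],Z]R^2,& R_b-R+R^2b&=R^2[b,Z]R+RbR_bbR .
\end{align*}
Furthermore, $\|\langle Z\rangle^{3/4}R\|\lesssim\langle z\rangle^{3/4}/|\im z|$. So a
product containing $k$ resolvents is integrable against $\omega$ with two weights if
$k>p+\frac52$, and with one weight if $k>p+\frac74$. This covers each case. The powers
of $\lambda$ appear when $(Z,b)$ is replaced by $(Z/\lambda,b/\lambda)$.
\end{proof}

Let $w\in C^\infty(\R)$ be non-increasing, with $w=1$ on $(-\infty,-1]$ and
$w(x)+w(-x)=1$. Set $G_\lambda:=w(\;\!\cdot\;\!/\lambda)$.

\begin{Lemma}\label{shell}
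Let Assumptions \ref{strong} and \ref{rough} hold, and let $\v=\eta(H_0)\v\in\D_{1/2}$.
There is $\ell_0\ge1$ such that for $\ell\ge\ell_0$ and $\delta\in(0,\frac14]$:
\begin{enumerate}
\item[(a)] $\displaystyle\limsup_{r\to\infty}\int_0^\infty\d t\,
\big\|\one_{|N(\Phi)-r|\le\ell}\,\v_t\big\|^2\lesssim\ell\|\v\|^2$, uniformly in $\v$
for fixed $\eta$.
\item[(b)] $\displaystyle\limsup_{r\to\infty}\Big|\int_0^\infty\d t\,
\big\langle\v_t,(G_\ell-G_{\delta r})\big(N(\Phi)-r\big)\v_t\big\rangle\Big|
\lesssim\ell^{-1}+\delta^{1/2}$.
\item[(c)] If $\{\Pi_t\}$ is a bounded measurable family in $C^1(\Phi)$ such that
$\|(1-\Pi_t)\v_t\|$ is in $\ltwo(\R_+)$, then
$\displaystyle\sup_{r>0}\int_0^\infty\d t\,
\big\|[\one_{N(\Phi)\le r},\Pi_t]\v_t\big\|^2<\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We write $\eps_r:=\eps_r(\v)$, $\dot A:=i[\tH,A]$ and
$\langle A\rangle_t:=\langle\v_t,A\v_t\rangle$, so that
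$\frac\d{\d t}\langle A\rangle_t=\langle\dot A\rangle_t$. The number $r$ is large,
$O(1/r)$ refers to the operator norm, and we note that $\|\v\|/r\le\eps_r$.

(i) \emph{Preparation.} Let $K$ be the joint spectrum of $V$ in $E^{H_0}(\supp\eta)\H_0$.
Choose $0<\mu_1<\mu_2$ with $\mu_1N\le\frac14$ and $\mu_2N\ge4$ on $K$, and set
$\T:=[\mu_1r,\mu_2r]$. By Lemma \ref{basic}.(a),
\begin{equation}\label{outside}
\begin{aligned}
\|\one_{N(\Phi)\ge r/2}\,\v_t\|&\lesssim\eps_r&&\text{for }0\le t\le\mu_1r,\\
\|\one_{N(\Phi)\le2r}\,\v_t\|&\lesssim\eps_t&&\text{for }t\ge\mu_2r.
\end{aligned}
\end{equation}
In view of \eqref{tail}, the times outside $\T$ contribute $o(1)$ in (a) and (b).

Let $\vartheta$ be smooth, non-decreasing, constant near $0$ and near $\infty$, and equal
to the identity near $[\mu_1\min_KN,\mu_2\max_KN]$. Set $\tN(x):=\vartheta(N(x))$ and
$$
X:=r\tN(\Phi/r)-r,\quad n_j:=(\partial_j\tN)(\Phi/r),\quad
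b:=\sum_jn_j\circ B_j,\quad Z:=X-b .
$$
In (a), (b) and (c) we may replace $N(\Phi)-r$ by $X$. For $A\in C^1(\Phi)$ and
$g\in\C+\Cc(\R^d)$ one has
$$
[A,g(\Phi/r)]=\frac1r\sum_j\int\d\xi\,\widehat{\partial_jg}(\xi)\int_0^1\d s\,
\e^{is\xi\cdot\Phi/r}[A,\Phi_j]\e^{i(1-s)\xi\cdot\Phi/r}=O(1/r).
$$
It follows that $[\;\!\cdot\;\!,Z]$ maps $C^k(\Phi)$ to $C^{k-1}(\Phi)$ for $k=1,2,3$,
uniformly in $r$. So Lemma \ref{calculus} applies uniformly in $r$ to operators of class
$C^k(\Phi)$. It also follows that
$[A,Z]=\sum_jn_j[A,\Phi_j-B_j]+O(1/r)$ for $A\in C^2(\Phi)$.

Let $a$ be a real $\Cc$ function of $\tV$, the function being $1/N$ near $K$. Then
$a\in C^2(\Phi)$ and $\dot a=0$. The Jacobi identity and Assumption \ref{strong} give
$[[a,\Phi_j-B_j],\tV_k]=0$. Therefore
\begin{equation}\label{Zdot}
\dot Z=\sum_jn_j\tV_j+O(1/r),\qquad\big[[a,Z],\dot Z\big]=O(1/r).
\end{equation}

(ii) \emph{The radial speed.} For symbols $\sigma(x,v)=\sigma_0(v)+\sigma_1(x,v)$ with
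$\sigma_0\in\Cc(\R^d)$ and $\sigma_1\in\Cc(\R^{2d})$, set
$$
\Op(\sigma):=\iint\d\xi\,\d y\,\widehat\sigma(\xi,y)\,
\e^{i\xi\cdot\Phi/r}\e^{iy\cdot\tV}.
$$
These operators are of class $C^1(\Phi)$ uniformly in $r$. As
$\|[\e^{i\xi\cdot\Phi/r},\e^{iy\cdot\tV}]\|\lesssim|\xi||y|/r$, the map $\Op$ respects
products and adjoints up to $O(1/r)$. For $t=\mu r\in\T$, Lemma \ref{basic}.(a) applied to
the vectors $\e^{iy\cdot V}\v$ shows that
\begin{equation}\label{vanish}
\|\Op(\sigma)\v_t\|\lesssim\eps_r\qquad\text{if }\sigma(\mu v,v)=0\text{ for all }v.
\end{equation}
Let $\zeta\in\Cc(\R^d)$ be real, equal to $1$ on $K$ and supported close to $K$, and set
$q(x,v):=\zeta(v)\big(\tN'(x)\cdot v/N(v)-1\big)$. By \eqref{Zdot}, both
$(\dot Za-1)\v_t$ and $(a\circ\dot Z-1)\v_t$ are equal to $\Op(q)\v_t+O(\|\v\|/r)$.

Since $N'(v)\cdot v=N(v)$ and $N''(v)v=0$, the symbol $q$ vanishes to second order on
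$\{x=\mu v\}$. Hence it is a finite sum
\begin{equation}\label{factor}
q=\sum_i\sigma_i\widetilde\sigma_i
\end{equation}
of products of real symbols which vanish on $\{x=\mu v\}$, with bounds uniform in
$\mu\in[\mu_1,\mu_2]$. Indeed, let $c:=c_0(x-\mu v)$ with $c_0\in\Cc(\R^d)$ equal to $1$
near $0$. Write $q=(1-c)\cdot(1+c)q+c^2q$, apply Taylor's formula in $x$ to the last
term, and insert a cut-off in $v$ in the first factors.

(iii) \emph{Time spent in a layer.} Set
$\Lambda(\lambda):=\int_\T\d t\,\|m_\lambda\v_t\|^2$ and
$u(x):=\int_0^x\d y\,\langle y/\lambda\rangle^{-3/2}$. Then $|u|\lesssim\lambda$, and
$i[\tH,u(Z)]=m_\lambda^2\dot Z+O_\lambda(\lambda^{-1})$ by Lemma \ref{calculus}.(b).
With (ii), this gives for $t\in\T$
$$
\Big|\frac\d{\d t}\langle u(Z)a\rangle_t-\|m_\lambda\v_t\|^2\Big|
\lesssim\eps_r\|m_\lambda\v_t\|+\lambda^{-1}\|m_\lambda\v_t\|^2 .
$$
Integrating, we get
$\Lambda\lesssim\lambda\|\v\|^2+(r\eps_r^2\Lambda)^{1/2}+\Lambda/\lambda$. So there is
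$\ell_0$ such that
\begin{equation}\label{layer}
\Lambda(\lambda)\lesssim\lambda\|\v\|^2+r\eps_r^2\qquad\text{for }\lambda\ge\ell_0 .
\end{equation}
As $X-Z$ is bounded, one has
$\|\one_{|X|\le\lambda}\psi\|\lesssim\|m_\lambda\psi\|$, and (a) follows.

From now on the constants may depend on $\v$. We set $L:=\delta r$ and let $\lambda$ be
$\ell$ or $L$. We call $A$ \emph{negligible} if
$\int_\T\d t\,|\langle A\rangle_t|\lesssim1/\lambda$. By \eqref{layer} and the inequality
$\lambda\le r$, operators of the forms $O_\lambda(\lambda^{-2})$ and
$G_\lambda'(Z)\,O(1/r)$ are negligible.

(iv) \emph{The flux identity.} Set $G:=G_\ell-G_L$, $U(x):=-\int_x^\infty w$ and
$u(x):=\ell U(x/\ell)-LU(x/L)$. The function $U$ has order $1$, and $U(x)=x$ for
$x\le-1$. Thus $u'=G$, $\supp u\subset[-L,L]$ and $|u|\lesssim L$. By Lemma
\ref{calculus}.(c), the commutator $i[\tH,a\circ u(Z)]$ is equal, up to negligible terms,
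to
\begin{equation}\label{jordan}
a\circ\big(G(Z)\circ\dot Z\big)
=G(Z)\circ\big(a\circ\dot Z\big)+\tfrac14\big[[a,G(Z)],\dot Z\big].
\end{equation}
Lemma \ref{calculus}.(a)-(b) gives
$[[a,G_\lambda(Z)],\dot Z]=G_\lambda'(Z)[[a,Z],\dot Z]+O_\lambda(\lambda^{-2})$, which is
negligible by \eqref{Zdot}.

Let $\rho\in\Cc((-\frac12,\frac12))$ be equal to $1$ on $[-\frac14,\frac14]$. Then
$u(Z)=\rho(Z/r)u(Z)\rho(Z/r)$ and $\rho(Z/r)=\rho(X/r)+O(1/r)$. So \eqref{outside},
applied to $\v$ and $a\v$, shows that $\langle a\circ u(Z)\rangle_t=O(r\eps_r^2)$ at both
endpoints of $\T$. Integrating \eqref{jordan} we obtain
$$
\Big|\int_\T\d t\,\langle G(Z)\rangle_t\Big|\lesssim\frac1\ell+r\eps_r^2
+\int_\T\d t\,\big|\big\langle G(Z)\v_t,(a\circ\dot Z-1)\v_t\big\rangle\big|.
$$
By \eqref{vanish}, \eqref{factor} and Lemma \ref{calculus}.(a), the last integrand is at
most a constant times
\begin{align*}
&r^{-1}\|G(Z)\v_t\|+\eps_r\sum_i\|\Op(\sigma_i)G(Z)\v_t\|\\
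&\qquad\lesssim r^{-1}\|m_L\v_t\|
+\eps_r\big(\eps_r+\ell^{-1}\|m_\ell\v_t\|+L^{-1}\|m_L\v_t\|\big).
\end{align*}
By \eqref{tail} and \eqref{layer}, its integral over $\T$ is $O(\delta^{1/2})+o(1)$.

(v) \emph{Return from $Z$ to $X$.} Set $A_j:=G_\lambda'(Z)n_j$. By Lemma
\ref{calculus}.(d), $G_\lambda(X)-G_\lambda(Z)$ is equal to $\sum_jA_jB_j$ up to
negligible terms. If $A,A'\in C^1(\Phi)$, then $[A,A_j]A'$ is negligible by Lemma
\ref{calculus}.(a). The last identity of Assumption \ref{strong} gives
$$
\langle A_jB_j\rangle_t=\frac\d{\d t}\langle A_jC_j\rangle_t
-\langle\dot A_jC_j\rangle_t+\big\langle[\eta(H_0),A_j]B_j\big\rangle_t .
$$
Since $\|A_jC_j\|\lesssim1/\lambda$, the integral of this expression over $\T$ is
$O(1/\lambda)$. Together with (iv), this proves (b).

(vi) \emph{Proof of (c).} By Lemma \ref{calculus}.(d), the operator
$\big(\one_{X\le0}-G_{\ell_0}(Z)\big)m_{\ell_0}^{-1}$ is uniformly bounded. So Lemma
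\ref{calculus}.(a) gives
$\|[\one_{X\le0},\Pi_t]\v_t\|\lesssim\|m_{\ell_0}\v_t\|$, and \eqref{layer} takes care of
$t\in\T$. For the other times, use \eqref{outside} and the inequality
\begin{equation}\label{trivial}
\|[F,\Pi_t]\v_t\|\lesssim\|F\v_t\|+\|(1-\Pi_t)\v_t\|,
\end{equation}
valid for uniformly bounded $F$, with $F=\one_{X>0}$ before $\T$ and $F=\one_{X\le0}$
after $\T$. For $r$ in a bounded set, \eqref{trivial} and \eqref{outside} suffice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Changing $(H_0,V)$ into $(-H_0,-V)$ reduces $D^-$ to $D^+$. The function
$f_\delta:=w((N-1)/\delta)$ satisfies Assumption \ref{smooth}, with $F_{f_\delta}=2/N$
and $R_{f_\delta}=-\ln N+{\rm const}$. Also,
$f_\delta(\Phi/r)=G_{\delta r}(N(\Phi)-r)$ and
$$
G_\ell(N(\Phi)-r)=-\int\d y\,w'(y)\one_{N(\Phi)\le r+\ell y},
$$
where $-w'$ is an even probability density. We combine Theorem \ref{expansion} with Lemma
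\ref{shell}.(b) and let $\delta\to0$. This yields
\begin{equation}\label{mollified}
\limsup_{r\to\infty}\Big|\int\d y\,w'(y)D^+(r+\ell y)\Big|\lesssim\ell^{-1}
\qquad\text{for }\ell\ge\ell_0 .
\end{equation}
The function $M^+$ is finite and non-decreasing, and Lemma \ref{shell}.(a) bounds the
oscillation of $D^+$ on $[r-\ell_0,r+\ell_0]$. So $D^+$ is bounded. On an interval of
length $\ell'$, the means of $D^+$ and of its mollification in \eqref{mollified} then
differ by $O(\ell/\ell')$. We conclude by letting $\ell'\to\infty$ and then
$\ell\to\infty$.
\end{proof}

\begin{Corollary}\label{superposition}
Under the assumptions of Theorem \ref{sharp}, the expansion \eqref{twoterm} holds with
the bounded remainder $\int\nu(\d\sigma)D^\pm(r\sigma)$. This remainder tends to $0$ if
$\nu$ is absolutely continuous, and for every $\nu$ if $D^\pm(r)\to0$.
\end{Corollary}

\begin{proof}
The formula follows from Fubini's theorem. By Theorem \ref{sharp},
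$D^\pm(r\;\!\cdot\;\!)$ is bounded and its integral over any bounded interval tends to
$0$, so it tends weakly-$*$ to $0$ in $\mathsf L^\infty(\R_+)$. The last claim follows
by dominated convergence.
\end{proof}

\section{Resonant set}\label{SecRes}

In this section $H_0$ is as in Example \ref{fibred} and $N$ is as in Assumption
\ref{rough}. The remainder $D^\pm$ can oscillate when two waves with the same energy and
the same velocity interfere on the boundary of the region.

\begin{Definition}
A point $k$ is resonant if there exist $\xi\in\R\setminus\{0\}$ and eigenvalues
$E_n,E_m$ in $I$ such that
$$
E_m(k')=E_n(k)\quad\text{and}\quad E_m'(k')=E_n'(k),\qquad\text{where }
k':=k+\xi N'\big(E_n'(k)\big).
$$
The pair $(H_0,N)$ is non-resonant if the resonant points form a set of Lebesgue measure
zero.
\end{Definition}

\begin{Theorem}\label{nonres}
If $(H_0,N)$ is non-resonant, then $\lim_{r\to\infty}D^\pm(r)=0$ for each
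$\v\in\D_{1/2}$.
\end{Theorem}

\begin{proof}
We treat $D^+$. Let $\widehat g\in\Cc(\R\setminus\{0\})$ and $g_r:=g(N(\Phi)-r)$. For
$\chi,\psi\in\D_{1/2}$ with energies in a fixed compact subset of $I$, set
$$
J_r(\chi,\psi):=\int_0^\infty\d t\,\langle\chi_t,g_r\psi_t\rangle .
$$
By Theorem \ref{sharp}, $\int_0^\infty\d t\,\||g_r|^{1/2}\psi_t\|^2$ is bounded in $r$. By
Lemma \ref{shell}.(a), $\limsup_r|J_r(\chi,\psi)|\lesssim\|\chi\|\|\psi\|$. Since
$g_r\to0$ strongly, it also follows that
\begin{equation}\label{weak}
\int_0^\infty\d t\,\beta(t)\|g_r\psi_t\|\to0\qquad\text{for each }\beta\in\ltwo(\R_+).
\end{equation}

(i) We show that $J_r(\v,\v)\to0$. Suppose that $\psi$ lies in the band $n$ near a
non-resonant point $k$, that $\chi$ lies in a band $m$ near a point $k'$, and that
$\widehat g$ is supported near a point $\xi\ne0$. Set $v:=E_n'(k)$. Let $c\in\Cc(\R^d)$
be supported near $v$ and equal to $1$ on the velocity support of $\psi$. By Lemma
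\ref{basic}.(a) and \eqref{weak}, we may replace $\psi_t$ by $c(\Phi/t)\psi_t$ in $J_r$.
One of the following three cases occurs, and in each of them $J_r(\chi,\psi)\to0$ if the
supports are small enough.

If $E_m(k')\ne E_n(k)$, the function $F_r(t):=\langle\chi_t,g_r\psi_t\rangle$ has its
spectrum in a fixed compact set not containing $0$. So $F_r=(F_r*\beta)'$ for a fixed
Schwartz function $\beta$, and $J_r(\chi,\psi)=-(F_r*\beta)(0)\to0$.

If $E_m'(k')\ne v$, then $\|c(\Phi/t)\chi_t\|\lesssim\eps_t(\chi)$, and \eqref{weak}
applies.

Suppose finally that $k'\ne k+\xi N'(v)$. By non-stationary phase, the Fourier transform
of $x\mapsto g(N(x)-r)c(x/t)$ has $\lone$-norm $O(t^{-2})$ outside a small neighbourhood
of $\xi N'(v)$, uniformly in $r$. As $\e^{iy\cdot\Phi}$ translates $k$ by $y$, we get
$\langle\chi_t,g_rc(\Phi/t)\psi_t\rangle=O(\langle t\rangle^{-2})$, and dominated
convergence applies.

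By compactness and partitions of unity in $k'$ and $\xi$, each non-resonant point thus
has a neighbourhood such that $J_r(\v,\psi)\to0$ for all $\psi$ supported in it. These
neighbourhoods cover almost every $k$. So $\v$ is a limit in $\H_0$ of finite sums of
such vectors $\psi$, and the bound on $\limsup_r|J_r|$ gives $J_r(\v,\v)\to0$.

(ii) The measures $\d M^+(r+\;\!\cdot\;\!)$ have uniformly bounded mass on unit
intervals. By (i), the Fourier transform of any of their vague limit points as
$r\to\infty$ is supported in $\{0\}$. Such a limit point is therefore a multiple of
Lebesgue measure. Since $D^+$ is bounded, the multiple is
$\langle\v,N(V)^{-1}\v\rangle$. Hence $D^+(r+s)-D^+(r)\to0$ for each $s$. Averaging over
$s\in[0,\ell]$ and using Theorem \ref{sharp}, we obtain $D^+(r)\to0$.
\end{proof}

\begin{Proposition}\label{analytic}
The pair $(H_0,N)$ is non-resonant in each of the following cases:
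\begin{enumerate}
\item[(a)] $H_0=h(P)$ in $\ltwo(\R^d)$, with $h$ real-analytic and $|h|\to\infty$ at
infinity, and $N$ is real-analytic outside $0$.
\item[(b)] $H_0$ is the free Dirac operator.
\item[(c)] $H_0$ is the discrete Laplacian on $\Z^d$ with $d\ge2$, and $N(x)=|x|$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Set $\omega:=N'(h')$ where $h'\ne0$, and suppose that the resonant set has positive
measure. At a resonant pair $(k,\xi)$ one has
$\partial_\xi h(k+\xi\omega(k))=N(h'(k))>0$. So the resonant pairs lie on countably many
graphs of analytic solutions $\xi(k)$ of $h(k+\xi\omega(k))=h(k)$, each defined on a ball.
For one of them, the map $\Theta k:=k+\xi(k)\omega(k)$ satisfies
\begin{equation}\label{Theta}
h(\Theta k)=h(k),\qquad h'(\Theta k)=h'(k)
\end{equation}
on a set of positive measure, hence on the whole ball. We differentiate the first
identity and use the second one, together with $h'\cdot\d\omega=0$. This gives
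$N(h')\,\d\xi=0$, so $\xi$ is a non-zero constant. If $d=1$, then $h$ is periodic, which
is absurd. So let $d\ge2$ and, say, $h\to+\infty$.

Along an analytic curve not contained in $\{h'=0\}$, the vector $h'$ is locally a power
of the parameter times a non-vanishing analytic vector. Since $N'$ is odd and homogeneous
of degree $0$, the vector $\omega$ continues analytically along the curve, up to changes
of sign. Thus $\Theta$ and \eqref{Theta} continue along any such curve, with
$\Theta k=k\pm\xi\omega(k)$.

Let $\lambda$ be a large regular value of $h$, let $\Omega$ be the unbounded component of
$\{h>\lambda\}$, and let $\Sigma$ be the unique component of $\partial\Omega$ which
surrounds $0$. We take $\lambda$ so large that ${\rm dist}(0,\Sigma)>|\xi|\sup|N'|$. By
continuation along segments, each point near $\Sigma$ satisfies \eqref{Theta} for one of
the two signs. By analyticity, one fixed sign works on a neighbourhood of $\Sigma$.

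A point $k\in\Omega$ near $\Sigma$ can be joined to arbitrarily distant points by
polynomial curves in $\Omega$. The continuation of $\Theta$ along them stays in
$\{h>\lambda\}$ and moves points by a bounded distance, so $\Theta k\in\Omega$. Hence
$\Theta(\Sigma)\subset\partial\Omega$. Now $\Theta|_\Sigma$ is homotopic to the inclusion
in $\R^d\setminus\{0\}$. So the component of $\partial\Omega$ containing $\Theta(\Sigma)$
surrounds $0$, that is, $\Theta(\Sigma)\subset\Sigma$. As $\omega(\Theta k)=\omega(k)$,
the points $\Theta^jk=k\pm j\xi\omega(k)$, $j\ge1$, all lie in the compact set $\Sigma$.
This is a contradiction.

(b) The energy $E$ and the velocity $k/E$ determine $k$.

(c) Equality of the velocities means $\sin k_j'=\sin k_j$ for all $j$. If $k'\ne k$,
equality of the energies then forces a non-empty partial sum of the $\cos k_j$ to vanish.
If $k'=k$, then $(\sin k_1,\dots,\sin k_d)$ is proportional to an integer vector. Both
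conditions define null sets.
\end{proof}

\section{Symmetrized time delay}\label{SecSym}

We adopt the scattering framework of \cite[Sec.~4]{RT12}. Let $H$ be a self-adjoint
operator in a Hilbert space $\H$, and let $J:\H_0\to\H$ be bounded.

\begin{Assumption}\label{wave}
The strong limits $W_\pm$ of $\e^{itH}J\e^{-itH_0}P_{\rm ac}(H_0)$ as $t\to\pm\infty$
exist. They are partial isometries from subspaces $\H_0^\pm$ onto $\H_{\rm ac}(H)$.
\end{Assumption}

Then $S:=W_+^*W_-$ is unitary from $\H_0^-$ to $\H_0^+$ and commutes with $H_0$. Let
$L(t):\H\to\H_0$ be a measurable family of identification operators, each of them bounded
on bounded energy intervals. For $\v\in\H_0^-$ and $\psi(t):=L(t)\e^{-itH}W_-\v$, the
full sojourn time and the symmetrized time delay are
\begin{gather*}
T_r(\v):=\int_\R\d t\,\big\langle\psi(t),f(\Phi/r)\psi(t)\big\rangle
+\int_\R\d t\,\big(\|\v\|^2-\|\psi(t)\|^2\big),\\
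\tau_r(\v):=T_r(\v)-\tfrac12\big\{T_r^0(\v)+T_r^0(S\v)\big\},
\qquad T_r^0:=T_r^++T_r^- .
\end{gather*}
We set $\v^-:=\v$, $\v^+:=S\v$ and $\delta_t^\pm:=\psi(t)-\v_t^\pm=(L(t)W_\pm-1)\v_t^\pm$.

\begin{Assumption}\label{state}
One has $\v\in\H_0^-$ and $\v,S\v\in\D_{1/2}$. There is a bounded measurable family
$\{\Pi_t\}$ in $C^1(\Phi)$ such that
$$
\|\delta_t^\pm\|+\|(1-\Pi_t)\v_t^\pm\|\in\ltwo(\R_\pm,\d t),\qquad
\|\Pi_t^*\delta_t^\pm\|\in\lone(\R_\pm,\d t).
$$
\end{Assumption}

The choice $\Pi_t=1$ gives the integrability condition \cite[Eq.~(4.6)]{RT12}; the proof
given there also uses that $\delta_t^\pm$ is bounded, hence square integrable. Other
choices allow one to reach all of $\D_{1/2}$, see Remark \ref{potential}.

\begin{Lemma}\label{free}
Let Assumptions \ref{wave} and \ref{state} hold, together with either Assumptions
\ref{ballistic} and \ref{smooth}, or Assumptions \ref{strong} and \ref{rough}. Then
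$T_r(\v)$ is finite, and $T_r(\v)=T_r^-(\v)+T_r^+(S\v)+o(1)$ as $r\to\infty$.
\end{Lemma}

\begin{proof}
We consider $t>0$ and drop the index $+$; negative times are treated in the same way. For
a bounded function $F$ of $\Phi$, the difference
$\langle\psi(t),F\psi(t)\rangle-\langle\v_t,F\v_t\rangle$ is equal to
\begin{equation}\label{cross}
\langle\delta_t,F\delta_t\rangle+2\re\big\{\langle\delta_t,F(1-\Pi_t)\v_t\rangle
+\langle\Pi_t^*\delta_t,F\v_t\rangle+\langle\delta_t,[F,\Pi_t]\v_t\rangle\big\}.
\end{equation}
This is integrable for $F=1$. It remains to show that it is integrable for
$F=f(\Phi/r)-1$, with an integral tending to $0$. These operators are uniformly bounded
and tend strongly to $0$, so the first three terms are handled by dominated convergence.
The vector $[F,\Pi_t]\v_t$ is bounded and tends to $0$ for each $t$. As
$\|\delta_t\|\in\ltwo(\R_+)$, it suffices to bound it in $\ltwo(\R_+;\H_0)$ uniformly in
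$r\ge1$.

Under Assumption \ref{rough}, this follows from Lemma \ref{shell}.(c) and Minkowski's
inequality. Under Assumption \ref{smooth}, one has $\widehat{f'}\in\lone$, so
$\|[F,\Pi_t]\|\lesssim1/r$. This settles $t\le r^2$. For $t\ge r^2$ we use
\eqref{trivial} and the bound $\|f(\Phi/r)\v_t\|\lesssim\eps_t(\v)+r/t$, which follows
from Lemma \ref{basic}.(a).
\end{proof}

We can now state the main result. The r.h.s. of \eqref{EW} is understood in the form
sense, namely as
$$
\tau_{\rm EW}(\v):=t_f(\v)-t_f(S\v).
$$

\begin{Theorem}\label{main}
Let Assumptions \ref{wave} and \ref{state} hold.
\begin{enumerate}
\item[(a)] Under Assumptions \ref{ballistic} and \ref{smooth}, one has
\begin{equation}\label{limit}
\lim_{r\to\infty}\tau_r(\v)=\tau_{\rm EW}(\v).
\end{equation}
\item[(b)] Under Assumptions \ref{strong} and \ref{rough}, $\tau_r(\v)$ is bounded as
$r\to\infty$, and \eqref{limit} holds if $\nu$ is absolutely continuous. For
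$f=\one_{N\le1}$ one has
$$
\lim_{\ell\to\infty}\limsup_{r\to\infty}
\Big|\frac1\ell\int_r^{r+\ell}\d s\,\tau_s(\v)-\tau_{\rm EW}(\v)\Big|=0 .
$$
\item[(c)] If $H_0$ is as in Example \ref{fibred} and $(H_0,N)$ is non-resonant, then
\eqref{limit} holds for every $f$ satisfying Assumption \ref{rough}, in particular for
$f=\one_{N\le1}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Lemma \ref{free},
$$
\tau_r(\v)=\tfrac12\big(T_r^+-T_r^-\big)(S\v)-\tfrac12\big(T_r^+-T_r^-\big)(\v)+o(1).
$$
The terms linear in $r$ cancel in each difference. So the claims follow from Theorems
\ref{expansion}, \ref{sharp} and \ref{nonres} and from Corollary \ref{superposition}.
\end{proof}

By Lemma \ref{compare} and Remark \ref{formula}, part (a) contains
\cite[Thm.~4.3]{RT12}, and part (b) applies to every free system considered there.

\begin{Remark}\label{potential}
Let $H_0=-\Delta$, $\Phi=Q$, $V=2P$, $J=L(t)=1$ and $H=H_0+q(Q)$, with
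$|q(x)|\lesssim\langle x\rangle^{-\gamma}$ for some $\gamma>2$. Then Assumption
\ref{state} holds as soon as $\v,S\v\in\D_{1/2}$. Indeed, take
$\Pi_t:=\sum_i\beta_i(V)\alpha_i(Q/t)$. Here the sum is finite, each pair
$\alpha_i,\beta_i\in\Cc$ is supported in a closed ball not containing $0$, and
$\sum_i\alpha_i\beta_i=1$ on the velocity supports of $\v^\pm$. Lemma \ref{basic}.(a)
gives $\|(1-\Pi_t)\v_t^\pm\|\lesssim\eps_t(\v^\pm)$. By non-stationary phase,
$\|q(Q)\e^{-isH_0}\Pi_t\|\lesssim|s+t|^{-\gamma}$ for $st\ge0$ and $|t|\ge1$. Cook's
method then gives
$$
\|(W_\pm^*-1)\Pi_t\|\le\|(W_\pm-1)\Pi_t\|\lesssim|t|^{1-\gamma},\qquad\pm t\ge1 .
$$
Hence $\|\Pi_t^*\delta_t^\pm\|\lesssim|t|^{1-\gamma}$ and
$\|\delta_t^\pm\|\lesssim|t|^{1-\gamma}+\eps_t(\v^\pm)$. For the same decay of $q$, the
existence of time delay was obtained in \cite{ACS87} on a subset of the domain of $Q^2$.
\end{Remark}

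\section{Usual time delay}\label{SecUsual}

The unsymmetrized time delay is $\tau_r^{\rm in}(\v):=T_r(\v)-T_r^0(\v)$. In
\cite[Thm.~5.4]{RT12} it is shown to converge when $[F_f(V),S]\v=0$ and the group
$\e^{ix\cdot\Phi}$ grows polynomially in the domain of $H_0$. The one-sided expansions
make the growth condition unnecessary and give an exact criterion.

\begin{Theorem}\label{usual}
In each of the cases where Theorem \ref{main} asserts \eqref{limit}, one has
$$
\tau_r^{\rm in}(\v)=\tfrac r2\big\langle\v,S^*[F_f(V),S]\v\big\rangle
+t_f^+(\v)-t_f^+(S\v)+o(1).
$$
So $\tau_r^{\rm in}(\v)$ has a finite limit if and only if
$\langle\v,S^*[F_f(V),S]\v\rangle=0$. Under Assumption \ref{strong}, the limit is then
$\tau_{\rm EW}(\v)$.
\end{Theorem}

\begin{proof}
Lemma \ref{free} gives $\tau_r^{\rm in}(\v)=T_r^+(S\v)-T_r^+(\v)+o(1)$, and we insert
\eqref{twoterm}. Under Assumption \ref{strong} one has $t_f^+=t_f$ by Remark
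\ref{formula} and density.
\end{proof}

\section{Counterexamples}\label{SecCounter}

In the examples below $d=1$, the vector $\chi$ is normalised and has a smooth compactly
supported Fourier transform, and $\sigma$ is the matrix exchanging the two components of
$\C^2$. In the last three, Assumption \ref{wave} holds, and so do the conditions on
$\delta_t^\pm$ in Assumption \ref{state} with $\Pi_t=1$.

\begin{Example}[The conjecture of \cite{Tie09} fails for a smooth symbol]
Let $h$ be smooth, with $h(k)=k$ for $k\le2$, $h(k)=k-10$ for $k\ge8$, and no critical
value in $[-2,2]$. Let $H_0=h(P)$, $\Phi=Q$, $N(x)=|x|$ and $\v:=(1+i\e^{10iQ})\chi$, with
$\supp\widehat\chi\subset(-1,1)$. Then $|\v_t(x)|^2=(2-2\sin10x)|\chi(x-t)|^2$. The
function $\int\d t\,\sgn(t)|\chi(x-t)|^2$ differs from $\sgn(x)$ by a rapidly decaying
function. Therefore
$$
M^+(r)-M^-(r)={\rm const}+\tfrac25\cos10r+o(1),
$$
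which has no limit.
\end{Example}

\begin{Example}[Sharp time delay can oscillate]
In $\ell^2(\Z;\C^2)$, let $H_0=2\cos P$ and $\Phi=Q\oplus(Q+\frac14)$. Assumptions 2.1
and 2.2 of \cite{RT12} are satisfied. Let $W$ act as $1$ on the sites $n\le0$ and as
$\sigma$ on the sites $n\ge1$. Set $H:=WH_0W$, a finite rank perturbation of $H_0$, and
$J=L(t)=1$. Take $\v=(\chi,0)$ with positive velocities. Then $W_-\v=W\v$ and
$S\v=(0,\chi)$. By Plancherel's theorem, the state spends the time
$c:=\langle\v,V^{-1}\v\rangle>0$ at each site. For $f=\one_{[-1,1]}$ and $r\ge1$, counting
sites gives
$$
\tau_r(\v)=\tfrac c2\big(\lfloor r-\tfrac14\rfloor-\lfloor r+\tfrac14\rfloor\big).
$$
This alternates between $0$ and $-c/2$, with mean $\tau_{\rm EW}(\v)=-c/4$. So the
average in Theorem \ref{main}.(b) cannot be removed.
\end{Example}

\begin{Example}[Assumption \ref{ballistic}.(b) cannot be dropped]
In $\ltwo(\R;\C^2)$, let $H_0=P$ and $\Phi=Q\oplus(Q+b(Q))$, where $b$ is smooth and even
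with $|b'|\le\frac12$. The regularity Assumption 2.1 of \cite{RT12} holds, and so does
Assumption \ref{ballistic}.(a) with $V=1$. Let $W(x)$ be a smooth unitary matrix, equal to
$1$ for $x\le-1$ and to $\sigma$ for $x\ge1$. Set $H:=W(Q)PW(Q)^*$ and $J=L(t)=1$. Then
$W_-=W(Q)$ and $S=\sigma$. For $\v=(\chi,0)$, $f$ as in Assumption \ref{smooth}, $r$ large
and $b(x)=O(\ln\langle x\rangle)$, one gets
\begin{align*}
\tau_r(\v)&=\tfrac12\int_\R\d x\,\sgn(x)\big\{f\big((x+b(x))/r\big)-f(x/r)\big\}\\
&=\int_0^\infty\d y\,f'(y)b(ry)+o(1).
\end{align*}
For $b=\frac12\ln\langle x\rangle$, the operator $Y(t)$ is not bounded in $t$, and
$\tau_r(\v)\to-\infty$. For $b=\frac12\sin(\alpha\ln\langle x\rangle)$ with $\alpha>0$
small, $Y(t)$ is bounded in $t$ but has no mean, and
$\tau_r(\v)=\frac12\im\big(r^{i\alpha}\int_0^\infty\d y\,f'(y)y^{i\alpha}\big)+o(1)$ has
no limit.
\end{Example}

\begin{Example}[The exponent $1/2$ is optimal]
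In $\H_0=\H=\bigoplus_{n\ge1}\ltwo(\R)$, let $H=H_0=P$ and $\Phi=Q$. Set
$d_n:=(-1)^n2^{n^2}$ and $S:=\bigoplus_n\e^{-id_nP}$. Take
$J:=\one_{Q<0}+S^*\one_{Q\ge0}$, with $L(t)=1$ for $t<0$ and $L(t)=S$ for $t\ge0$. Then
$W_-=1$ and $W_+=S^*$, the scattering operator is $S$, and $\delta_t^\pm=0$ on $\R_\pm$.
The vector $\v:=(|d_n|^{-1/2}\chi)_n$ is in every $\D_s$, and $S\v\in\D_s$ for each
$s<\frac12$. For $f$ as in Assumption \ref{smooth},
$$
\tau_r(\v)=-\sum_n\frac1{|d_n|}\int_\R\d x\,|\chi(x)|^2\int_x^{x+d_n}\d y\,f(y/r).
$$
For $r=2^{m^2+m}$, the terms $n>m$ contribute $O(2^{-m})$, and the other ones contribute
$-\sum_{n\le m}(-1)^n+o(1)$. So $\tau_r(\v)$ has no limit, finite or infinite.
\end{Example}

\end{document}
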